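\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ISi}[1]{{\mathsf{I}\Sigma_{#1}}}
\newcommand{\IDOE}{{\mathsf{I}\Delta_0{+}\mathrm{Exp}}}
\newcommand{\Th}{\mathsf{S}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\eps}{{\varepsilon_0}}
\newcommand{\conv}[1]{{#1{\downarrow}}}
\newcommand{\ff}{\mathtt{f}}
\newcommand{\fr}{\mathtt{r}}
\newcommand{\fl}{\mathtt{l}}
\renewcommand{\Box}{\square}

\begin{document}

\title{Slow Provability and the Size of Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slow provability, due to S.-D.\ Friedman, Rathjen, and Weiermann, admits a fragment of Peano Arithmetic ($\PA$) only after a corresponding value of $\F_\eps$ has been computed. Henk and Pakhomov, and independently Freund, showed that exactly $\eps$ iterations of slow consistency are needed to reach the ordinary consistency of $\PA$. The known proofs use nonstandard models or infinitary cut elimination.

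We give an elementary proof of this theorem in the strongest form stated by Henk and Pakhomov. The difficult direction follows by one application of the least number principle from the classical bound on witnesses of $\Sigma_1$-sentences provable in $\ISi{m}$. We include a short finitary proof of that bound. It also yields the two companion theorems, in which $\omega$ and $2$ iterations suffice.
\end{abstract}

\section{Introduction}

The function $\F_\eps$ of the fast-growing hierarchy is total, but $\PA$ does not prove this. Friedman, Rathjen, and Weiermann \cite{FRW} used it to slow down the enumeration of the axioms of $\PA$. Write $\Box$ for provability in $\PA$ and $\Box_n$ for provability in $\ISi{n}$, and let
\[
\boxdot_z\varphi\;:=\;\exists x\,\bigl(\conv{\F_\eps(x)}\land\Box_{x+z}\varphi\bigr).
\]
They showed that adding the consistency statement for $\boxdot_0$ to $\PA$ gives a theory strictly between $\PA$ and $\PA+\mathrm{Con}_\PA$, and they asked about its transfinite iterations \cite[Remark 4.4]{FRW}.

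The question was answered by Henk and Pakhomov \cite{HP} and by Freund \cite{FreSlow}. The main theorem of \cite{HP} states that $\PA$ proves
\begin{equation}\label{main}
\Box\varphi\;\leftrightarrow\;\boxdot_1^{\eps}\varphi\;\leftrightarrow\;\Box\boxdot_1^{\alpha}\varphi
\qquad\text{for all $\varphi$ and all $0<\alpha<\eps$,}
\end{equation}
where superscripts denote iteration. The same holds for slower predicates such as $\boxdot_0$. The index $1$ is optimal, since $\boxdot_2^\omega$ is already equivalent to $\Box$.

\subsection{Results of this paper}

We give a new proof of (\ref{main}), for the whole family of predicates covered by \cite[Theorems 10 and 11]{HP} (Theorem \ref{epsroot}).

The difficulty is to get from a proof of $\boxdot_1^\alpha\varphi$ to a proof of $\varphi$. Take $m$ large compared with $\alpha$ and with the given proof. A witness for $\boxdot_1^\alpha\varphi$ contains a slow proof of $\boxdot_1^\beta\varphi$ for some $\beta<\alpha$. If this witness is smaller than $\F_\eps(m)$, then the slow proof lies in $\ISi{m}$. Now witnesses of $\Sigma_1$-theorems of $\ISi{m}$ are bounded in terms of $\F_{\omega_m}$. So we can pass to a witness for $\boxdot_1^\beta\varphi$, and continue. The whole process stays below $\F_{\omega_m+\alpha+1}(m)\le\F_\eps(m)$, and hence ends with an $\ISi{m}$-proof of $\varphi$. This is Lemma \ref{descent}.

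The bound on witnesses is proved in full (Theorem \ref{witness}). We quote only textbook metamathematics, including Herbrand's theorem, the elementary properties of the functions $\F_\alpha$, and Gentzen's proof that $\ISi{m}$ establishes their totality for $\alpha<\omega_m$. No unprovability or conservation result of ordinal analysis is assumed, and no lemma of \cite{HP} is used.

The same bound gives short proofs of the $\omega$-root and square root theorems \cite[Theorems 5, 6, and 12]{HP} (Theorems \ref{omegaroot} and \ref{sqroot}). The modal completeness theorems of \cite{HP} are a separate matter, which we do not revisit.

\subsection{Overview of this paper}

Sections \ref{theories} and \ref{ordinals} fix notation and prove three combinatorial lemmas. Section \ref{witnesses} contains the bound on witnesses. Slow provability is defined in Section \ref{slow}, and the two directions of (\ref{main}) occupy Sections \ref{up} and \ref{down}. Section \ref{roots} treats the other two roots.

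\subsection{History and context}

\subsubsection{Earlier proofs}

The proof in \cite{HP} formalizes model theory in $\PA$. It rests on three substantial results: Sommer's construction of cuts satisfying transfinite induction \cite[Theorem 5.25]{Som}, his calculation of the functions whose totality such induction proves, and the uniform equivalence between $\Sigma_1$-reflection for $\ISi{m}$ and the totality of $\F_{\omega_m}$ \cite{FreUnif}. Freund \cite{FreSlow} extends Sommer's construction to nonstandard ordinals, and obtains results on slow reflection as well.

The closest earlier argument is that of Freund and Pakhomov \cite{FP}, who treat $\boxdot_0$ without models. They use the equivalence from \cite{FreUnif} to express slow reflection as a totality statement. They add this statement to an infinitary calculus and analyse the calculus by cut elimination, formalized through notations for infinite derivations. The extension of their results to $\boxdot_1$ is stated there as a conjecture. The weight in our Lemma \ref{descent} is of the same kind as the numbers they attach to the nodes of an infinite derivation. We attach it directly to the finite proofs occurring in the definition of $\boxdot_1^\alpha$, which makes slow reflection and infinite derivations unnecessary.

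Sizes of witnesses and of slow proofs are also compared by Freund in \cite{FreLen}. Visser \cite{Vis}, following an idea of Pakhomov, gives a short proof of $\Box\triangle\varphi\to\Box\varphi$ for different predicates $\triangle$, defined through $\Sigma_1$-reflection for short proofs. Lemma \ref{absorb} below is related to his result.

\subsubsection{Large sets}

Theorem \ref{witness} is a uniform version of the classical bound on the provably recursive functions of $\ISi{m}$ \cite{Par,KS}, and the ideas in its proof are known. Lemmas \ref{coeff} and \ref{split} belong to the theory of $\alpha$-large sets of Ketonen and Solovay \cite{KS}, written with the predecessor operation used by Cichon \cite{Cic}. Lemma \ref{thin} is a form of the lemma on approximations of functions; see H\'ajek and Paris \cite{HaPa} and Avigad and Sommer \cite{AS}. As in \cite{AS}, it is applied once for each quantifier. We finish with Herbrand's theorem instead of a nonstandard model, in the spirit of Ackermann's substitution method \cite{Ack}.

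\section{Arithmetical theories}\label{theories}

For $m\ge1$, the axioms of $\ISi{m}$ are those of Robinson's $\mathsf{Q}$ together with induction for $\Sigma_k$-formulas, $k\le m$. The predicate $\Box_0$ refers to $\IDOE$. Formulas and proofs are identified with their codes, and variables under a provability predicate stand for numerals. A theory named in the heading of a statement proves the universal closure of that statement.

We use the following facts, for which see \cite{HaPu}: the Diagonal Lemma, L\"ob's theorem, provable $\Sigma_1$-completeness, the truth definition for $\Delta_0$-formulas, the finite axiomatizability of $\ISi{m}$, and the essential reflexivity of $\PA$ in its formalized version
\begin{equation}\label{refl}
\ISi{1}\vdash\forall m\,\forall\varphi\;\Box(\Box_m\varphi\to\varphi).
\end{equation}
We also use Herbrand's theorem, which $\PA$ proves in the following form. Suppose that $\exists y\,A(y)$, with $A$ open, is proved from universal axioms. From the proof one can find, primitive recursively, closed terms $t_1,\dots,t_k$ and a finite set $\Gamma$ of closed instances of these axioms and of the equality axioms, such that $\Gamma$ tautologically implies $A(t_1)\lor\dots\lor A(t_k)$.

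\section{Ordinals and the fast-growing hierarchy}\label{ordinals}

Ordinals are below $\eps$ unless stated otherwise, and are written in Cantor normal form. The \emph{coefficients} of $\omega^{\alpha_1}k_1+\dots+\omega^{\alpha_r}k_r$, where $\alpha_1>\dots>\alpha_r$, are the numbers $k_i$ together with the coefficients of the $\alpha_i$. Let $\omega_0^\alpha=\alpha$, $\omega_{n+1}^\alpha=\omega^{\omega_n^\alpha}$, and $\omega_n=\omega_n^1$. Fundamental sequences act on the last summand of the normal form:
\[
(\gamma+\omega^{\delta+1})[x]=\gamma+\omega^\delta(x+1),\qquad
(\gamma+\omega^{\lambda})[x]=\gamma+\omega^{\lambda[x]}.
\]
Here and below $\lambda$ denotes a limit. Note that $\omega_{n+1}[x]=\omega_n^{x+1}$.

\subsection{The fast-growing hierarchy}

The hierarchy is defined by
\[
\F_0(x)=x+1,\qquad \F_{\alpha+1}(x)=\F_\alpha^{x+1}(x),\qquad \F_\lambda(x)=\F_{\lambda[x]}(x),
\]
and $\F_\eps(x)=\F_{\omega_{x+1}}(x)$. Within arithmetic these are partial functions, and $\conv{t}$ says that $t$ is defined. An inequality $s\le t$ means that if $t$ is defined, then $s$ is defined and at most $t$; similarly for $s<t$.

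The relation $\F_\alpha(x)=y$ has a $\Delta_0$-definition for which $\ISi{1}$ proves the defining equations, the inequality $x<\F_\alpha(x)$, and monotonicity in $x$ (\cite[Section 5]{Som}, \cite[Section 2]{FRW}). Every primitive recursive function is, provably in $\PA$, bounded by $\F_\omega$ from some standard argument on. Finally, Gentzen's construction \cite{Gen}, \cite[Section 4]{Som} gives an $\ISi{m}$-proof of the totality of $\F_\alpha$, primitive recursively in $m\ge1$ and $\alpha<\omega_m$; see also \cite[Section 1]{FreSlow}. Taking $\alpha=\omega_m[n]$, and noting that the case $m=0$ is trivial, we have
\begin{equation}\label{gentzen}
\ISi{1}\vdash\forall m\,\forall n\;\Box_m\conv{\F_{\omega_m}(n)}.
\end{equation}
In particular, $\ISi{1}\vdash\forall n\,\Box_{n+1}\conv{\F_\eps(n)}$.

For $\alpha>0$ define the \emph{predecessor} $P_x\alpha$ by
\[
P_x(\beta+1)=\beta,\qquad P_x\lambda=P_x(\lambda[x]).
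\]
Substituting $x+2$ for $\omega$ in a normal form gives a number, which decreases when we pass from $\lambda$ to $\lambda[x]$ or from $\beta+1$ to $\beta$. Hence $P$ is primitive recursive, and $\ISi{1}$ proves that the sequence $\alpha,P_x\alpha,P_xP_x\alpha,\dots$ reaches $0$. The defining equations give
\begin{equation}\label{pred}
\F_\alpha(x)=\F_{P_x\alpha}^{x+1}(x)\qquad(\alpha>0),
\end{equation}
where either side is defined if the other is.

\begin{lemma}[$\ISi{1}$]\label{coeff}
Suppose $\beta<\alpha$, $x\ge1$, and the coefficients of $\beta$ are at most $x$. Then $\F_\beta(x)<\F_{\beta+1}(x)\le\F_\alpha(x)$.
\end{lemma}

\begin{proof}
We first show that $\beta<\lambda$ implies $\beta<\lambda[x]$ for all $\beta$ with coefficients at most $x$, by induction on the notation $\lambda=\gamma+\omega^\delta$. We may assume $\beta=\gamma+\beta'$ with $0<\beta'<\omega^\delta$. Let $\omega^\eta k$ be the leading term of $\beta'$. If $\delta$ is a successor, the claim follows from $k\le x$. If $\delta$ is a limit, it follows from the induction hypothesis $\eta<\delta[x]$.

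Thus $\beta<\xi$ implies $\beta\le P_x\xi$, and the sequence $\alpha,P_x\alpha,\dots,0$ passes through $\beta$. By (\ref{pred}) the values $\F_\xi(x)$ decrease along this sequence, and its member $\xi$ just before $\beta$ satisfies $\F_\xi(x)=\F_\beta^{x+1}(x)=\F_{\beta+1}(x)$.
\end{proof}

Together with monotonicity in the argument, the lemma gives
\begin{equation}\label{mono}
\F_{\omega_k}(x)\le\F_{\omega_m}(y)\qquad\text{for $k\le m$ and $1\le x\le y$.}
\end{equation}

\subsection{Sets measured by ordinals}

\begin{definition}
Let $X$ be a finite set of positive integers. It is a \emph{$0$-set} if it is empty. For $\alpha>0$, it is an \emph{$\alpha$-set} if it has a least element $x$ and $X\setminus\{x\}$ is a $P_x\alpha$-set.
\end{definition}

For finite $k$, a $k$-set is just a set with $k$ elements.

\begin{lemma}[$\ISi{1}$]\label{split}
Let $x\ge1$.
\begin{enumerate}
\item Suppose $\alpha>0$ and $\beta=P_x\alpha$. A set with least element $x$ is an $\omega^\alpha$-set iff it splits into $x+1$ consecutive blocks, each an $\omega^\beta$-set.
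\item The interval $[x,y)$ is an $\omega^\alpha$-set iff $y=\F_\alpha(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega^\lambda[x]=\omega^{\lambda[x]}$, we have $P_x(\omega^\alpha)=P_x(\omega^{\beta+1})=P_x(\omega^\beta(x+1))$. So a set with least element $x$ is an $\omega^\alpha$-set iff it is an $\omega^\beta(x+1)$-set. Moreover $P_y(\omega^\beta k+\gamma)=\omega^\beta k+P_y\gamma$ whenever $0<\gamma\le\omega^\beta$. Hence an $\omega^\beta(k+1)$-set is the same as an $\omega^\beta$-set followed by an $\omega^\beta k$-set. This proves item 1. Item 2 is clear for $\alpha=0$, and follows in general from item 1 and (\ref{pred}) by induction on $y-x$.
\end{proof}

\begin{lemma}[$\PA$]\label{thin}
Suppose $X$ is an $\omega^\alpha$-set and $\rho$ is a finite partial function on the natural numbers. There is an $\alpha$-set $Y\subseteq X$ such that for all $y<y'$ in $Y$:
\begin{enumerate}
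\item no value $\rho(z)$ with $0<z<y$ lies in $[y',\max Y]$;
\item if $X$ is an interval and $y'\ne\max Y$, then $y'>2^y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the size of $X$. For $\alpha=0$ take $Y=\emptyset$. Otherwise let $x=\min X$ and $\beta=P_x\alpha$, and split $X$ into $x+1$ blocks by Lemma \ref{split}. There are fewer than $x$ values $\rho(z)$ with $0<z<x$. So among the last $x$ blocks there is one, $X'$, such that $[\min X',\max X']$ contains none of these values. The induction hypothesis gives a $\beta$-set $Y'\subseteq X'$. Then $Y=\{x\}\cup Y'$ is an $\alpha$-set satisfying item 1.

If $X$ is an interval, then so is $X'$, and we need to check item 2 only for $y=x$. In that case $Y'$ has at least two elements, so $\beta\ge2$. The first block is $[x,\F_\beta(x))$, and Lemma \ref{coeff} gives $y'\ge\F_\beta(x)\ge\F_2(x)>2^x$.
\end{proof}

\section{Witnesses for provable $\Sigma_1$-sentences}\label{witnesses}

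\begin{theorem}\label{witness}
There is a primitive recursive function $h$ for which $\PA$ proves the following. Suppose $m\ge1$ and $p$ is an $\ISi{m}$-proof of a sentence $\exists w\,\delta(w)$ with $\delta\in\Delta_0$. If $a\ge h(m,p)$ and $\conv{\F_{\omega_m}(a)}$, then $\delta(w)$ is true for some $w<\F_{\omega_m}(a)$.
\end{theorem}

\begin{proof}
\emph{Removing quantifiers.} We read $\forall$ as $\lnot\exists\lnot$. After contracting like quantifiers and adding dummy ones, we may assume that each induction formula in $p$ has the form $\exists y_m\lnot\exists y_{m-1}\dots\lnot\exists y_1\,\theta$ with $\theta\in\Delta_0$.

Translate each subformula $A$ of $\delta$ or of an induction formula into an open formula $A^*$. The translation fixes atomic formulas and commutes with the connectives. For a quantifier, bounded or not, put $(\exists y\,A(\vec x,y))^*=A^*(\vec x,f(\vec x))$, where $f$ is a new symbol with the axiom
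\begin{equation}\label{skolem}
A^*(\vec x,y)\to A^*(\vec x,f(\vec x)).
\end{equation}
The \emph{rank} of $f$ is $j$ if it comes from a quantifier $\exists y_j$ as above, and $0$ if it comes from a bounded quantifier in $\theta$ or $\delta$. If $f$ has rank $j>0$, then all new symbols in $A^*$ have smaller rank. For each induction formula $B(u,\vec v)$ add a further symbol $g$ with the axiom
\begin{equation}\label{ind}
B^*(0,\vec v)\land\lnot B^*(u,\vec v)\to B^*(g(u,\vec v),\vec v)\land\lnot B^*(g(u,\vec v)+1,\vec v).
\end{equation}
Finally, make the axioms of $\mathsf{Q}$ universal by adding cut-off subtraction.

The axioms (\ref{skolem}) prove each equivalence $A\leftrightarrow A^*$, and so (\ref{ind}) yields the induction axioms used in $p$. Our universal axioms therefore prove $\exists w\,\delta^*(w)$. Take $\Gamma$ and $t_1,\dots,t_k$ from Herbrand's theorem. Let $d$ bound the heights of the $t_i$ and of the terms in $\Gamma$, where constants have height $1$.

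Give the arithmetical symbols their usual meaning. Let each symbol of rank $0$ denote the least witness for its bounded quantifier, or $0$ if there is none. Then $\delta^*$ is equivalent to $\delta$. Code tuples by positive integers, using iterated pairing. Choose a polynomial $\pi(y)\ge y$ which, for arguments $\vec n$ that are all at most $y$, bounds the values of the symbols just interpreted and the codes $\langle f,\vec n\rangle$ for all symbols $f$. Choose $h(m,p)\ge2d$ so that $\pi(y)\le2^y$ for all $y\ge h(m,p)$. All these choices are primitive recursive in $m$ and $p$.

\emph{Interpreting the remaining symbols.} Let $a$ be as in the statement. By Lemma \ref{split}, the interval $X_0=[a,\F_{\omega_m}(a))$ is an $\omega_{m+1}$-set. As its least element is $a$, it is an $\omega_m^{a+1}$-set. For $j=1,\dots,m$ in turn we choose an $\omega_{m-j}^{a+1}$-set $X_j\subseteq X_{j-1}$ and interpret the symbols of rank $j$.

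For $f$ of rank $j$ with axiom (\ref{skolem}), let $\rho_j(\langle f,\vec n\rangle)$ be the least $y\le\max X_{j-1}$ such that $A^*(\vec n,y)$, if there is one. This refers only to symbols that are already interpreted. Apply Lemma \ref{thin} to $X_{j-1}$ and to $\rho_j$, restricted to codes below $\max X_{j-1}$, and call the resulting set $X_j$. Put
\[
f(\vec n)=\text{the least $y\le\max X_j$ such that $A^*(\vec n,y)$, or $0$ if there is none.}
\]
After stage $m$, let $g(u,\vec v)$ be the least $z<u$ with $B^*(z,\vec v)\land\lnot B^*(z+1,\vec v)$, or $0$ if there is none. Every symbol is defined by bounded search, so the construction and the evaluation of terms can be carried out in $\PA$, uniformly in $m$, using the truth definition for $\Delta_0$-formulas.

All our axioms now hold for all arguments, except possibly (\ref{skolem}) for symbols of rank $j>0$. That axiom holds whenever $y\le\max X_j$, and in particular whenever $y\le\max X_m$.

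\emph{Bounding the terms.} The set $X_m$ has $a+1$ elements $b_0<\dots<b_a$. We claim that if $i+2\le a$, then every symbol maps arguments $\le b_i$ to a value $\le b_{i+2}$. Since $X_m\subseteq X_1$ and $X_0$ is an interval, item 2 of Lemma \ref{thin} gives
\[
\pi(b_i)\le2^{b_i}<b_{i+1}.
\]
This settles the claim except for symbols $f$ of rank $j>0$. For those, it shows that the code $\langle f,\vec n\rangle$ is below $b_{i+1}$. By item 1 of Lemma \ref{thin}, $\rho_j$ does not map this code into $[b_{i+2},\max X_j]$. Hence $f(\vec n)<b_{i+2}$, and the claim is proved.

It follows that every term of height at most $d$ has value at most $b_{2d}\le\max X_m$. So all sentences in $\Gamma$ are true, and some $\delta^*(t_i)$ is true. The value of $t_i$ is the required witness.
\end{proof}

\section{Slow provability and its iterations}\label{slow}

From now on $(\Th_n)_{n\in\omega}$ is a recursive sequence of finitely axiomatized theories with union $\PA$, all of this verifiably in $\PA$. Replacing $\Th_n$ by $\IDOE+\Th_0+\dots+\Th_n$, we assume that the sequence is increasing and that $\Th_0$ contains $\IDOE$. Inclusions between theories refer to their theorems.

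\begin{definition}
The \emph{slow provability predicate} given by $(\Th_n)$ and a total recursive function $\ff$ is
\[
\triangle\varphi\;:=\;\exists x\,\bigl(\conv{\ff(x)}\land\Box_{\Th_x}\varphi\bigr).
\]
Unless stated otherwise, $\ff$ is $\F_\eps$.
\end{definition}

Thus $\Th_n=\ISi{n+z}$ gives $\boxdot_z$. Clearly $\PA$ proves that $\triangle$ is closed under modus ponens and that $\triangle\varphi$ implies $\Box\varphi$. Each $\Th_n$ lies in some $\ISi{m}$, so (\ref{refl}) gives
\begin{equation}\label{reflS}
\PA\vdash\forall n\,\forall\varphi\;\Box(\Box_{\Th_n}\varphi\to\varphi).
\end{equation}
For some standard $n$ we have $\ISi{1}\subseteq\Th_n$, and $\conv{\ff(n)}$ is a true $\Sigma_1$-sentence. Hence
\begin{equation}\label{base}
\ISi{1}\vdash\forall\varphi\,(\Box_1\varphi\to\triangle\varphi).
\end{equation}

Iterations are defined as in \cite{HP}, following \cite{Sch,Bek}. The sentence $\triangle^0\varphi$ is $\varphi$. For $0<\alpha\le\eps$, the Diagonal Lemma provides a $\Sigma_1$-formula $\triangle^\alpha\varphi$, in the variables $\alpha$ and $\varphi$, for which $\ISi{1}$ proves
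\begin{equation}\label{iter}
\triangle^\alpha\varphi\leftrightarrow\exists\beta<\alpha\;\triangle\triangle^\beta\varphi.
\end{equation}
Any such formula will do. By (\ref{iter}), $\triangle^1\varphi$ is equivalent to $\triangle\varphi$, and $\triangle^\beta\varphi$ implies $\triangle^\alpha\varphi$ for $0<\beta\le\alpha$.

\section{Provability implies iterated slow provability}\label{up}

As in \cite[Section 6]{HP}, this direction uses Schmerl's reflexive induction \cite{Sch}, that is, L\"ob's theorem. Working with $\alpha$-sets lets us spend one iteration of $\triangle$ on each step of a computation, so no inner induction is needed.

\begin{lemma}[$\PA$]\label{upper}
If $\Box\varphi$, then $\triangle^\eps\varphi$.
\end{lemma}

\begin{proof}
Let $H_\alpha(x)$ say that some interval $[x,y)$ is an $\alpha$-set, and let $\chi$ be the sentence
\[
\forall\alpha<\eps\;\forall x\ge1\;\forall\psi\;\bigl(\Box_1(H_\alpha(x)\to\triangle\psi)\to\triangle^{\alpha+2}\psi\bigr).
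\]
We show that $\ISi{1}\vdash\chi$. By L\"ob's theorem we may argue in $\ISi{1}+\Box_1\chi$. Assume $\Box_1(H_\alpha(x)\to\triangle\psi)$. If $\alpha=0$, then $H_\alpha(x)$ is provable, so $\Box_1\triangle^1\psi$. If $\alpha>0$, put $\beta=P_x\alpha$. Since $H_\beta(x+1)$ provably implies $H_\alpha(x)$, we have $\Box_1(H_\beta(x+1)\to\triangle\psi)$. This $\Sigma_1$-fact is itself provable in $\ISi{1}$, so $\Box_1\chi$ gives $\Box_1\triangle^{\beta+2}\psi$. In both cases (\ref{base}) and (\ref{iter}) yield $\triangle^{\alpha+2}\psi$.

Now argue in $\PA$ and assume $\Box\varphi$. Then $\Box_{\Th_n}\varphi$ for some $n\ge1$. By Lemma \ref{split}, $\ISi{1}$ proves that $H_{\omega_{n+2}}(n)$ implies $\conv{\F_\eps(n)}$. With $\Sigma_1$-completeness this gives $\Box_1(H_{\omega_{n+2}}(n)\to\triangle\varphi)$. From $\chi$ we obtain $\triangle^{\omega_{n+2}+2}\varphi$, and hence $\triangle^\eps\varphi$.
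\end{proof}

\section{Iterated slow provability implies provability}\label{down}

In this section we assume that $\PA$ proves $\forall n\;\Th_n\subseteq\ISi{n+1}$.

We first spell out what Theorem \ref{witness} says about $\triangle^\beta\varphi$ for $\beta>0$. By (\ref{iter}), this sentence implies in $\PA$ that there are $\gamma<\beta$, a number $x$ with $\conv{\F_\eps(x)}$, and an $\ISi{x+1}$-proof of $\triangle^\gamma\varphi$. The latter statement is $\Sigma_1$. Bounding all its existential quantifiers and the coefficients of $\gamma$ by one variable $w$, we write it as $\exists w\,\delta(\beta,\varphi,w)$, where $\delta$ is $\Delta_0$ and implies:
\begin{equation}\label{content}
\parbox{0.82\textwidth}{there are $\gamma<\beta$ with coefficients at most $w$, and $x$ with $\F_\eps(x)\le w$, such that $\triangle^\gamma\varphi$ has an $\ISi{x+1}$-proof $\le w$.}
\end{equation}
The implication from $\beta>0\land\triangle^\beta\varphi$ to $\exists w\,\delta(\beta,\varphi,w)$ has one fixed proof in $\PA$, with $\beta$ and $\varphi$ as variables. Once $\ISi{m}$ contains this proof, we can append it to any $\ISi{m}$-proof $\le a$ of $\triangle^\beta\varphi$ and get an $\ISi{m}$-proof $p$ of $\exists w\,\delta(\beta,\varphi,w)$. For $m\le a$, the number $h(m,p)$ is bounded by a fixed primitive recursive function of $a$, and so by $\F_\omega(a)$ when $a$ is large. By Theorem \ref{witness} we can thus fix a standard number $c\ge3$ for which $\PA$ proves:
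\begin{equation}\label{step}
\parbox{0.82\textwidth}{if $c\le m\le a$, $\beta>0$, and $\triangle^\beta\varphi$ has an $\ISi{m}$-proof $\le a$, then (\ref{content}) holds whenever $\F_\omega(a)\le a'$ and $\F_{\omega_m}(a')\le w$ for some $a'$.}
\end{equation}

\begin{lemma}[$\PA$]\label{descent}
Suppose $m\ge c$ and $\conv{\F_\eps(m)}$. Suppose also that $\alpha<\omega_m$ has coefficients at most $m$, and that $\triangle^\alpha\varphi$ has an $\ISi{m}$-proof $\le m$. Then $\Box_m\varphi$.
\end{lemma}

\begin{proof}
For $\beta<\omega_m$ and $a\ge m$, call the pair $(\beta,a)$ \emph{good} if $\triangle^\beta\varphi$ has an $\ISi{m}$-proof $\le a$ and
\[
\F_{\omega_m+\beta+1}(a)\le\F_\eps(m).
\]
The number on the left is the \emph{weight} of the pair. Since $\omega_m+\alpha<\omega_{m+1}$, Lemma \ref{coeff} shows that $(\alpha,m)$ is good. Take a good pair $(\beta,a)$ of least weight. It suffices to show that $\beta=0$.

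Suppose $\beta>0$. Write $G$ for $\F_{\omega_m+\beta}$, so that the weight is $G^{a+1}(a)$, and let $w=G^2(a)$. By Lemma \ref{coeff} we have $\F_\omega(a)\le G(a)$ and $\F_{\omega_m}(G(a))\le w$. So (\ref{step}) provides $\gamma$ and $x$ as in (\ref{content}).

From $\F_\eps(x)\le w<\F_\eps(m)$ and (\ref{mono}) we get $x<m$. Hence $\triangle^\gamma\varphi$ has an $\ISi{m}$-proof $\le w$. The coefficients of $\omega_m+\gamma$ are at most $w$, so Lemma \ref{coeff} gives
\[
\F_{\omega_m+\gamma+1}(w)\le G(w)=G^3(a)<G^{a+1}(a).
\]
Thus $(\gamma,w)$ is a good pair of smaller weight, a contradiction.
\end{proof}

\begin{theorem}\label{epsroot}
Suppose $\PA$ proves $\forall n\;\Th_n\subseteq\ISi{n+1}$, and let $\triangle$ be given by $(\Th_n)$ and $\F_\eps$. Then $\PA$ proves that for all sentences $\varphi$ and all $0<\alpha<\eps$ the statements
\[
\Box\varphi,\qquad\triangle^\eps\varphi,\qquad\Box\triangle^\alpha\varphi
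\]
are equivalent. In particular, $\PA$ proves \textup{(\ref{main})}.
\end{theorem}

\begin{proof}
Argue in $\PA$. Assume $\Box\varphi$. Then $\triangle^\eps\varphi$ by Lemma \ref{upper}. Moreover, $\Box_{\Th_n}\varphi$ holds for some $n$. By $\Sigma_1$-completeness and (\ref{gentzen}) we get $\Box\triangle\varphi$, and hence $\Box\triangle^\alpha\varphi$.

Assume $\Box\triangle^\alpha\varphi$. Choose $m\ge c$ so large that $\alpha<\omega_m$, the coefficients of $\alpha$ are at most $m$, and the given proof is an $\ISi{m}$-proof $\le m$. These facts are $\Sigma_1$, so they hold under $\Box$. So does $\conv{\F_\eps(m)}$, by (\ref{gentzen}). Applying Lemma \ref{descent} under $\Box$ gives $\Box\Box_m\varphi$, and (\ref{refl}) gives $\Box\varphi$.

Finally, $\triangle^\eps\varphi$ implies $\Box\triangle^\beta\varphi$ for some $\beta<\eps$, by (\ref{iter}). If $\beta=0$ this is $\Box\varphi$, and otherwise the preceding paragraph applies.
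\end{proof}

\begin{remark}
Lemma \ref{descent} is used only under $\Box$. For $\boxdot_0$ and $\boxdot_1$ the remaining steps take place in $\ISi{1}$. For these predicates the equivalences are therefore provable in $\ISi{1}$.
\end{remark}

\section{The $\omega$-root and the square root of $\PA$-provability}\label{roots}

To remove a single $\triangle$ under $\Box$, one application of Theorem \ref{witness} is enough. This replaces the model constructions behind the two theorems of this section. The arguments leading from $\Box\varphi$ to slow provability are essentially those of \cite{HP}. In the next lemma $(\Th_n)$ and $\ff$ are arbitrary.

\begin{lemma}[$\PA$]\label{absorb}
Suppose $m\ge1$, and $\Box\,\forall x\ge b\,(\F_{\omega_m}(x)\le\ff(x))$ holds for some $b$. If $\Box_m\triangle\varphi$, then $\Box\varphi$.
\end{lemma}

\begin{proof}
Over $\ISi{1}$, write $\triangle\varphi$ as $\exists w\,\delta(w)$, where $\delta\in\Delta_0$ implies that $\ff(x)\le w$ for some $x$ with $\Box_{\Th_x}\varphi$. Let $p$ be an $\ISi{m}$-proof of this sentence, and let $a=\max(b,h(m,p))$.

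Argue under $\Box$. By (\ref{gentzen}) and Theorem \ref{witness}, there is $x$ with $\Box_{\Th_x}\varphi$ and $\ff(x)<\F_{\omega_m}(a)$. If $x\ge a$, we would have $\F_{\omega_m}(a)\le\F_{\omega_m}(x)\le\ff(x)$. So $x<a$, and $\Box_{\Th_a}\varphi$.

We have shown $\Box\Box_{\Th_a}\varphi$, and (\ref{reflS}) gives $\Box\varphi$.
\end{proof}

For $\ff=\F_\eps$ the hypothesis holds with $b=m$, by (\ref{mono}). In this case we get, for every sequence $(\Th_n)$,
\begin{equation}\label{absorption}
\PA\vdash\forall\varphi\,(\Box\triangle\varphi\to\Box\varphi).
\end{equation}

\begin{theorem}\label{omegaroot}
Suppose $\PA$ proves $\forall n\;\ISi{n+2}\subseteq\Th_n$, and let $\triangle$ be given by $(\Th_n)$ and $\F_\eps$. Then $\PA\vdash\forall\varphi\,(\Box\varphi\leftrightarrow\triangle^\omega\varphi)$.
\end{theorem}

\begin{proof}
Argue in $\PA$. If $\Th_{j+1}$ proves $\triangle^k\varphi$, then $\ISi{j+2}$ proves this fact, and by (\ref{gentzen}) it also proves $\conv{\F_\eps(j+1)}$. So $\ISi{j+2}$, and hence $\Th_j$, proves $\triangle^{k+1}\varphi$. Starting from $\Box_{\Th_n}\varphi$, we reach $\Box_{\Th_0}\triangle^n\varphi$ in $n$ such steps. Since $\conv{\F_\eps(0)}$, we have $\triangle\triangle^n\varphi$, and so $\triangle^\omega\varphi$.

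Conversely, $\triangle^\omega\varphi$ implies $\Box\triangle^k\varphi$ for some $k$. It suffices to show that $\Box\triangle^{k+1}\varphi$ implies $\Box\triangle^k\varphi$. This follows from (\ref{absorption}), because $\triangle^{k+1}\varphi$ provably implies $\triangle\triangle^k\varphi$. Indeed, (\ref{iter}) gives $\triangle\triangle^j\varphi$ for some $j\le k$. If $j=0<k$, we can replace $j$ by $1$, using $\Sigma_1$-completeness and (\ref{base}). If $0<j\le k$, then $\ISi{1}$ proves $\triangle^j\varphi\to\triangle^k\varphi$, and we can replace $j$ by $k$.
\end{proof}

For the square root we use the function $\fr$ of \cite[Section 8]{HP}:
\[
\fr(n)=\F_{\omega_{\fl(n)}}(n),\qquad
\fl(n)=\max\bigl(\{0\}\cup\{m\mid 0<m<n,\ \fr(m)\le n\}\bigr).
\]
Since the graph of the hierarchy is $\Delta_0$, the function $\fl$ is primitive recursive. The values $\fr(0)$ and $\fr(1)$ are defined, and by construction so is $\fr(\fl(n))$ for every $n$.

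\begin{theorem}\label{sqroot}
Let $\triangle\varphi:=\exists x\,(\conv{\fr(x)}\land\Box_x\varphi)$. Then
$\PA\vdash\forall\varphi\,(\Box\varphi\leftrightarrow\triangle\triangle\varphi)$.
\end{theorem}

\begin{proof}
Argue in $\PA$. Suppose $\Box_n\varphi$, and let $m=\fl(n)$. By (\ref{gentzen}) and $\Sigma_1$-completeness we have $\Box_m(\conv{\fr(n)}\land\Box_n\varphi)$, so $\Box_m\triangle\varphi$. As $\conv{\fr(m)}$, this gives $\triangle\triangle\varphi$.

Conversely, suppose $\conv{\fr(m)}$ and $\Box_m\triangle\varphi$. We may assume $m\ge1$. Let $b=\fr(m)$, so that $b>m$. The equation $b=\fr(m)$ also holds under $\Box$. There, every $x\ge b$ satisfies $\fl(x)\ge m$, and so $\F_{\omega_m}(x)\le\fr(x)$ by (\ref{mono}). Lemma \ref{absorb} gives $\Box\varphi$.
\end{proof}

\section{Open problems}

Two questions raised in \cite{HP} are not answered by the arguments above.
\begin{enumerate}
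\item Theorems \ref{epsroot} and \ref{omegaroot} leave out the sequences $(\Th_n)$ that satisfy neither hypothesis. Can such a sequence reach $\Box$ at an ordinal strictly between $\omega$ and $\eps$?
\item Given $k\ge3$, can the function $\fr$ be modified so that exactly $k$ iterations are needed?
\end{enumerate}

\end{document}
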